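\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\parskip\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\Z{\mathbb{Z}}\def\R{\mathbb{R}}\def\C{\mathbb{C}}
\def\P{\mathbb{P}}\def\E{\mathbb{E}}
\def\Oc{\mathcal{O}}\def\Va{\mathcal{V}}\def\W{\mathcal{W}}
\def\en{\mathcal{E}}\def\N{\mathcal{N}}\def\1{\mathbf{1}}
\def\eps{\epsilon}\def\la{\lambda}\def\t{\theta}
\def\Var{\operatorname{Var}}\def\area{\operatorname{area}}

\begin{document}
\title{\bf Sharpness of continuum percolation for Gaussian zeroes and Ginibre eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Boolean models on the Ginibre ensemble and on the zeroes of the planar Gaussian analytic function have sharp phase transitions. Occupied connection probabilities decay exponentially at every radius below the critical one, and vacant connection probabilities do so at every radius above it. In particular, the two sets have the same critical radius. At that radius, both probabilities are at least a constant times the inverse of the distance.
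\end{abstract}

\section{Introduction}
Let $\Pi$ be a stationary point process in the plane, and let $B(x;r)$ be the open disk with centre $x$ and radius $r$. The Boolean model divides the plane into the \emph{occupied set} $\Oc_r=\bigcup_{x\in\Pi}B(x;r)$ and the \emph{vacant set} $\Va_r=\C\setminus\Oc_r$. The critical radius $r_c$ is the infimum of the radii at which $\Oc_r$ has an unbounded component.

We consider the Ginibre ensemble and the zero process of the planar Gaussian analytic function (GAF). It is known that $0<r_c<\infty$. For the first process this is due to B{\l}aszczyszyn and Yogeshwaran \cite{BY}, and for the second to Ghosh, Krishnapur and Peres \cite{GKP}. The latter paper also proves, for both, that the infinite cluster is unique when $r>r_c$. These results do not bound the size of clusters near $r_c$. They also leave room for an interval of radii on which neither set percolates, or on which both do.

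For a random set $\W$, write $\pi(\W,R)$ for the probability that $\W$ contains a path from $B(0;1)$ to $\partial B(0;R)$. We prove the following.

\begin{theorem}\label{gin}
In the Boolean model on the Ginibre ensemble, for each $r>0$ there are $c,C>0$ such that for all $R\ge2$:
\begin{itemize}
\item[(i)] if $r<r_c$, then $\pi(\Oc_r,R)\le Ce^{-cR}$;
\item[(ii)] if $r>r_c$, then $\pi(\Va_r,R)\le Ce^{-cR}$;
\item[(iii)] if $r=r_c$, then $\pi(\Oc_r,R)\ge c/R$ and $\pi(\Va_r,R)\ge c/R$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{gaf}
Statements (i), (ii) and (iii) also hold in the Boolean model on the GAF zero process.
\end{theorem}

\begin{corollary}\label{cor}
For either process and any $r\ne r_c$, a.s.\ exactly one of $\Oc_r$ and $\Va_r$ has an unbounded component: $\Oc_r$ if $r>r_c$, and $\Va_r$ if $r<r_c$. This component is unique. With probability at least $1-Ce^{-cR}$ it contains a circuit around the origin in $\{R\le|z|\le2R\}$. In particular, the bounded components meeting $B(0;1)$, of either set, have diameters with exponential tails.
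\end{corollary}

By (iii), the ranges in (i) and (ii) cannot be enlarged. We do \emph{not} decide whether there is an unbounded component at $r=r_c$. The planar criterion of \cite{Ba} for this question assumes the FKG inequality, and the recent proof for Bernoulli percolation in \cite{WY} uses independence. Without FKG, the corresponding statement for Gaussian fields is posed as a conjecture in \cite{MRV}.

For the Poisson process, sharpness is classical; see \cite{MR} and \cite{ATT}. The proofs rest on independence and the FKG inequality, and our processes have neither. The closest earlier work in method is that of Muirhead, Rivera and Vanneuville \cite{MRV} on level sets of Gaussian fields. We follow their plan: show that the threshold of a crossing event is concentrated, using the arguments of Burton and Keane \cite{BK} and Harris \cite{Ha} to delocalize it, and then use concentration in place of FKG in the gluing argument of Tassion \cite{Ta}. Boolean models on non-Poisson processes are among the poorly understood examples listed in \cite{MRV}.

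The main difficulty is the concentration, which \cite{MRV} obtain from Gaussian hypercontractivity. We first average the threshold over auxiliary noise, a device reminiscent of \cite{BKS}. For the Ginibre ensemble we then use the Poincar\'e inequality of Chafa\"i \cite{Ch} and Suzuki (see the account in \cite{Ro}). That inequality alone gives only a bounded variance, and we supplement it with a lower bound on the energy of functions supported on rare events. For the GAF, the obstacle is that the zeroes are unstable wherever the function is small. We prove a Hardy inequality on Gaussian space to control this. We then use Montel's theorem to show that such places contribute negligibly when they lie on a long vacant path.

\subsection{The Boolean model}
We call $\Oc_r$ and $\Va_r$ the two \emph{phases}, and let $\W_r$ stand for either. We say that $\W_r$ \emph{decays exponentially} if $\pi(\W_r,R)\le Ce^{-cR}$. We write $q(\W_r,L)$ for the probability that $\W_r$ joins $\partial B(0;L)$ to $\partial B(0;2L)$. Constants $c,C$ may change from line to line.

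\begin{proposition}\label{dual}
If one phase decays exponentially, then it has no unbounded component, and the other phase has a unique one, with the properties listed in Corollary \ref{cor}.
\end{proposition}
\begin{proof}
Outside probability $Ce^{-cR}$, for every $k\ge0$, no component of the first phase with diameter at least $2^{k-1}R$ meets $B(0;2^{k+3}R)$. By planar duality, the other phase then contains, for every $k$, a circuit around the origin in $\{2^kR\le|z|\le2^{k+1}R\}$ and a path across $\{2^kR\le|z|\le 2^{k+2}R\}$. These form an unbounded connected set. Any connected set joining $B(0;2^kR)$ to $\partial B(0;2^{k+1}R)$ meets it.
\end{proof}

Thus Corollary \ref{cor} follows from the two theorems.

\section{The Models}
Put $u_j(z)=z^j/\sqrt{j!}$ and $d\gamma=\pi^{-1}e^{-|z|^2}dz$, where $dz$ is area measure.

\subsection{The Ginibre Ensemble}
The ensemble of size $n$ has density $|\Psi|^2$ with respect to $\gamma^{\otimes n}$, where $\Psi$ is the normalized Slater determinant of $u_0,\dots,u_{n-1}$. Thus $\Psi$ is a multiple of the Vandermonde determinant. The infinite ensemble is the determinantal process with kernel $e^{z\bar w}$ with respect to $\gamma$. The kernels converge locally uniformly, so the finite ensembles converge to it in total variation on bounded sets. It is negatively associated \cite{Gh,Ly}: two increasing events, or two decreasing events, determined by disjoint sets have non-positive covariance.

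\subsection{The GAF zero process}
This is the zero set of $f=\sum_{j\ge0}\xi_ju_j$, with $\xi_j$ i.i.d.\ standard complex Gaussians. For an entire function $g$ we write $g^*(z)=e^{-|z|^2/2}g(z)$. We use the almost independence theorem of Nazarov and Sodin \cite{NS}, also quoted in \cite{GKP}.

\begin{theorem}\label{AI}
There is a constant $A$ with the following property. Let $K_1,K_2$ be compact sets with disjoint $A\rho$-neighbourhoods, where $\rho^2\ge\log(3+\operatorname{diam}K_i)$ for $i=1,2$. Then $f$ can be coupled with independent GAFs $f_1,f_2$ so that $\P(\max_{K_i}|f^*-f_i^*|\ge e^{-\rho^2})\le C\exp(-ce^{\rho^2})$.
\end{theorem}

\subsection{Tolerance and decoupling}
From now on $\Pi$ is either process. Both are invariant under all isometries, are mixing under translations, and have bounded two-point intensity \cite{HKPV,So}.

A \emph{rearrangement} of $\Pi$ in a disk replaces its points in the disk by the same number of points in the disk. For the GAF we also require that their sum is unchanged. The following is \cite[Theorems 1.1--1.4]{GP}.

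\begin{theorem}\label{tol}
Given the points outside a disk, the number of points inside is determined, and for the GAF so is their sum. The conditional law of the points inside and Lebesgue measure on the set of rearrangements are mutually absolutely continuous.
\end{theorem}

\begin{lemma}\label{dec}
Let $K_1,K_2$ be closed disks of radius at most $L$, where $L\ge2$, at distance $b\ge C\log L$. Let $E_i(r)$ be the event that $\W_r\cap K_i$ contains a path from a prescribed family. If $r,r'\le3r_c$, $|r-r'|=\eps\le1$ and $\W_{r'}\subset\W_r$, then
\[\P(E_1(r')\cap E_2(r'))\le\P(E_1(r))\,\P(E_2(r))+C\eps^{-2}L^2e^{-cb^2}.\]
\end{lemma}
\begin{proof}
For the Ginibre ensemble this is negative association. For the GAF, apply Theorem \ref{AI} with $\rho=cb$ to the $(3r_c+3)$-neighbourhoods of the $K_i$. Take a smooth $0\le\chi\le1$, equal to $1$ on $B(0;\eps/4)$ and supported in $B(0;\eps/2)$, with $\|\Delta\chi\|_1\le C$. The sums of $\chi(\cdot-v)$ over the zeroes of $f$ and of $f_i$ differ by at most
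\[\frac1{2\pi}\int|\Delta\chi(z-v)|\,|f^*-f_i^*|\Big(\frac1{|f^*|}+\frac1{|f_i^*|}\Big)dz .\]
Off the exceptional event of Theorem \ref{AI}, this has expectation at most $Ce^{-cb^2}$. So outside probability $C\eps^{-2}L^2e^{-cb^2}$, the difference is less than $1$ for all $v\in\frac\eps4\Z^2$ within $3r_c+2$ of $K_i$. Every zero of either function within $3r_c$ of $K_i$ is then within $\eps$ of a zero of the other. Hence $E_i(r')$ for $f$ implies $E_i(r)$ for $f_i$.
\end{proof}

\section{Discrete approximation and sharpness}
In this section we reduce both theorems to one variance estimate, Theorem \ref{var}.

\subsection{The lattice model}
Fix $0<r_1<r_2$, on which constants may depend, and put $\t=(r_2-r_1)/10$. We identify an edge $e$ of $\t\Z^2$ with its midpoint, and write $e^*$ for the dual edge. Lattice coordinates and lengths are given in units of $\t$. Take a smooth radial $0\le\varphi\le1$ with $\varphi=1$ on $B(0;r_1+2\t)$ and $\{\varphi>0\}=D:=B(0;r_2-2\t)$. Set
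\[Y_e=\sum_{z\in\Pi}\varphi(z-e),\qquad X_e=\min(Y_e,1).\]
Then
\begin{equation}\label{sand}
X_e>0\ \Longrightarrow\ e\subset\Oc_{r_2},\qquad X_e<1\ \Longrightarrow\ e^*\subset\Va_{r_1}.
\end{equation}
A \emph{test function} is a smooth function $G$ of finitely many coordinates $x_e$. We evaluate it at $X$, and put $|\nabla G|^2=\sum_w(\partial_wG)^2$ and $\en(G)=\E|\nabla G|^2$.

Let $U_e$ be i.i.d., independent of $\Pi$, with a smooth density $\varrho$ supported in $[-\frac1{10},\frac1{10}]$. Any non-negative smooth function $h$ of compact support satisfies $|\nabla h|^2\le Ch$; we use this for $\varrho$ and for $\varphi$. At \emph{level} $s\in I:=[\frac15,\frac45]$, call $e$ \emph{open} if $X_e+U_e>s$ and \emph{closed} otherwise. These are the two \emph{colours}. Open paths run in the lattice, and closed paths run in the dual lattice across closed edges. Note that $X_e=1$ forces $e$ to be open and $X_e=0$ forces it to be closed.

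A \emph{crossing problem of size $\ell$} consists of a colour, a square $[-n,n]^2$ in the lattice of that colour, and a segment $\Sigma$ of length $\ell$ in its right side. We allow images under lattice symmetries. Let $\Gamma$ range over the lattice paths in the square from the left side to $\Sigma$. Define the threshold
\[S(x)=\max_\Gamma\min_{e\in\Gamma}x_e\quad\text{(open colour)},\qquad S(x)=\min_\Gamma\max_{e\in\Gamma}x_e\quad\text{(closed colour)},\]
and its smoothed version
\[F(x)=\E_U\big[\max\big(\tfrac15,\min(\tfrac45,S(x+U))\big)\big].\]

\begin{theorem}\label{var}
For both processes, $\Var F(X)\to0$ as $\ell\to\infty$, uniformly over crossing problems of size $\ell$.
\end{theorem}

This is proved in Sections \ref{sgin} and \ref{sgaf}, using the next two subsections.

\subsection{Infinite arms}
\begin{proposition}\label{arms}
Fix $s\in I$. Almost surely:
\begin{itemize}
\item[(a)] after removing any box, each colour has at most one infinite cluster;
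\item[(b)] no half-plane with horizontal or vertical boundary contains infinite paths of both colours.
\end{itemize}
\end{proposition}
\begin{proof}
We first claim that for each colour and all large $R$ there is a non-empty open set of rearrangements in $B(0;2R)$ with two properties. Every edge of that colour with $|e|\ge R/2$ keeps its colour, and a circuit of that colour runs within $2\t$ of $\partial B(0;R)$.

By the ergodic theorem, the points in $B(0;R)$ have number of order $R^2$ and sum $o(R^3)$. For the closed colour, we may therefore move all the points of $B(0;2R)$ into $B(0;R/4)$. For the open colour, take $O(R)$ of the points of $B(0;R/4)$ and space them equally along $\partial B(0;R)$, at most $\t/2$ apart. Move the other points of $B(0;R/4)$ within that disk so as to restore the sum. Being open is a strict inequality, so nearby rearrangements also work. This proves the claim. By Theorem \ref{tol} and Fubini's theorem, for integer $R$ the rearrangement can be chosen to satisfy any given almost sure property of $(\Pi,U)$.

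(a) Fix a colour. Its number of infinite clusters is a.s.\ a constant $k$. By the Burton--Keane argument \cite{BK}, which needs only stationarity for this, a.s.\ no cluster has three ends. Suppose that removing a box leaves three infinite clusters. Creating a circuit of our colour, with $R$ large, joins them into a cluster with three ends, which is impossible. So there are at most two ends in total. Suppose that there are exactly two. Creating a circuit of our colour leaves exactly one infinite cluster, so $k=1$. Creating a circuit of the other colour leaves at least two, because a path joining the two ends would stay outside the circuit, and so would have been present before. This is a contradiction.

(b) Suppose that this fails with positive probability for the upper half-plane $H$. By (a) and stationarity, the infinite cluster of each colour is unique and is not bounded below. Hence each colour has, with positive probability, an infinite path in $H$ starting on $\partial H$. By ergodicity under horizontal shifts, there are four such paths with alternating colours. The two closed ones, joined by an arc below $\partial H$, separate the two open ones. Removing a box that contains this arc contradicts (a).
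\end{proof}

\subsection{Derivatives of the threshold}
Given $X$, there is a.s.\ a unique edge with $X_e+U_e=S(X+U)$, which we call the \emph{bottleneck}. Then
\[p_e:=\partial_eF=\P_U(e\text{ is the bottleneck and }X_e+U_e\in I).\]

\begin{proposition}\label{infl}
\begin{itemize}
\item[(i)] $\sum_ep_e\le1$ and $\sum_e|\nabla p_e|^2\le C$.
\item[(ii)] If $p_e>0$, then $e^*$ lies on a dual path of diameter at least $\ell$ along which $X<1$.
\item[(iii)] Given $\eta,\tau,R>0$, there is $R'$ such that, for all large $\ell$ and all $e$, the event $\{p_e>\eta\}$ is contained in an event of probability less than $\tau$ determined by $\Pi\cap\{R\le|z-e|\le R'\}$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) The first bound is clear. The derivative $\partial_wp_e$ is the $\P_U$-expectation of the indicator of the event defining $p_e$ times $-(\varrho'/\varrho)(U_w)$. These last variables are orthogonal with bounded variance. Bessel's inequality gives $|\nabla p_e|^2\le Cp_e$.

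(ii) Let $e$ be the bottleneck, and colour the other edges at level $s=X_e+U_e\in I$. A path of the given colour through $e$ joins the left side to $\Sigma$, and no such path avoids $e$. By duality, a path of the other colour through $e$ joins the two remaining arcs of the boundary. Both paths have diameter at least $\ell$, and $X\le\frac9{10}$ along the closed one.

(iii) Let $\Lambda_m$ be the box of radius $m$ centred at $e$. For $m<m'<m''$ consider two events at level $s$.
\begin{itemize}
\item $A_1(s)$: two paths of the same colour cross $\Lambda_{m'}\setminus\Lambda_m$, and are not joined by that colour in this annulus.
\item $A_2(s)$: paths of both colours cross $\Lambda_{m''}\setminus\Lambda_{m'+2}$, within a common half-plane that contains $\Lambda_{m'+2}$ and is bounded by the line through one of its sides.
\end{itemize}
Suppose that $e$ is the bottleneck at level $s$ and $\ell$ is large compared with $m''$. If $\Lambda_{m'+1}$ lies inside the square, then the two halves of the first path in (ii) give $A_1(s)$. Otherwise the two paths in (ii) give $A_2(s)$. Integrating over $U_e$ first,
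\[p_e\le\|\varrho\|_\infty\int_I\P_U(A_1(s)\cup A_2(s))\,ds .\]
Take $m$ so large that the right side does not depend on $\Pi\cap B(e;R)$. By Proposition \ref{arms} and dominated convergence, we can choose $m'$, and then $m''$, so that its expectation is less than $\eta\tau$. Markov's inequality finishes the proof.
\end{proof}

For $\eta>0$, take a smooth $\chi$ vanishing on $[0,\eta]$, with $0\le\chi'\le1$ and $\chi(p)\ge p-2\eta$. Put $G_e=\chi(p_e)$ and $G_e'=p_e-G_e$. These are non-negative test functions, and by (i),
\begin{equation}\label{split}
G_e=0\text{ unless }p_e>\eta,\qquad\sum_e(G'_e)^2\le2\eta,\qquad\sum_e\big(\E G_e^2+\en(G_e)\big)\le C,
\end{equation}
with $C$ independent of $\eta$.

\subsection{Crossing long rectangles}
\begin{proposition}\label{rsw}
Either $\liminf_{L\to\infty}q(\Va_{r_2},L)=0$ or $\liminf_{L\to\infty}q(\Oc_{r_1},L)=0$.
\end{proposition}
\begin{proof}
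Work at level $\frac12$. Call a path \emph{weakly open} if $X>0$ along it, and a dual path \emph{weakly closed} if $X<1$ along it. Theorem \ref{var} has the following consequence.

\emph{If crossing problems of size tending to infinity are solved by paths of their colour with probability bounded below, then they are solved by weak paths of that colour with probability tending to one.}

Indeed, for the open colour, an open crossing forces $S(X)\ge\frac25$ and so $F\ge\frac3{10}$. The absence of a weakly open crossing forces $F=\frac15$. The closed colour is symmetric.

Let $n$ range over the powers of $4$. By duality and symmetry, we can assign to each $n$ a colour that crosses $[-n,n]^2$ horizontally with probability at least $\frac12$. Let $H_n(\alpha,\beta)$ be the event that this colour joins the left side to $\{n\}\times[\alpha,\beta]$ in the square. By reflection, $\P(H_n(0,n))\ge\frac14$. Let $\alpha_n$ be the largest integer in $[0,n/2]$ with $\P(H_n(\alpha_n,n))\ge\frac18$. Whether or not $\alpha_n=n/2$, we have $\P(H_n(0,2\alpha_n))\ge\frac18$.

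For fixed $\alpha$, on $H_n(0,\alpha)\setminus H_n(\alpha+1,n)$ a path of the other colour joins the top side to $\{n\}\times[0,\alpha+1]$. Both colours then have long paths starting near $(n,0)$ in a half-plane. By Proposition \ref{arms}(b), the probability of this tends to $0$. Hence $\alpha_n\to\infty$.

There are arbitrarily large pairs $m<n$ of the same colour with $\alpha_n\le17\alpha_m$. Otherwise, since some colour is assigned to at least half of $4,\dots,4^k$, some $n\le4^k$ would have $\alpha_n\ge c\,17^{k/2}$, which is false for large $k$. Pass to a sequence of such pairs of one colour. A union bound gives an integer $0\le y\le n-\alpha_m$ with $\P(H_n(y,y+\alpha_m))\ge1/272$.

With probability tending to one, all of the following weak paths exist.
\begin{itemize}
\item In $[-m,m]^2$: a vertical crossing, a path from the left side to $\{m\}\times[\alpha_m,m]$, and paths solving the three problems obtained from the latter by reflection in the axes.
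\item In $[m-2n,m]\times[-n-y,n-y]$: a path from the left side to $\{m\}\times[0,\alpha_m]$. Also a path solving the mirror image of this problem in the vertical axis.
\end{itemize}
The first five paths form a connected set. It contains a path from $\{m\}\times[\alpha_m,m]$ to $\{m\}\times[-m,-\alpha_m]$ inside $[-m,m]^2$, which the sixth path must meet. Likewise it meets the seventh. The union crosses horizontally a rectangle of width $4n-2m\ge7n/2$ and height $2n+m\le9n/4$.

By \eqref{sand}, one of $\Oc_{r_2}$ and $\Va_{r_1}$ therefore crosses a $\frac72n\t\times\frac94n\t$ rectangle the long way, with probability tending to one along a sequence of $n$. Two such crossings, of rectangles that overlap in a square, are joined by a transverse one. A bounded number of them thus yields a circuit around the origin in $\{L\le|z|\le2L\}$, with $L=20n\t$. This circuit blocks the other phase.
\end{proof}

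\subsection{A finite-size criterion}
The next argument is a variant of Kesten's renormalization \cite{Ke}.

\begin{proposition}\label{fsc}
There are $\kappa,L_*>0$ with the following property. Suppose that $r\in[r_c/2,2r_c]$, $L\ge L_*$ and $q(\W_r,L)\le\kappa$. Then $\W_{r'}$ decays exponentially, where $|r'-r|=L^{-3}$ and $\W_{r'}\subset\W_r$.
\end{proposition}
\begin{proof}
Put $L_0=4L$, $b_k=L_k/(k+1)^2$ and $L_{k+1}=2L_k+b_k$, so that $2^kL\le L_k\le C2^kL$. Let $r^{(k)}=r'+2^{-k}(r-r')$. Let $t_k$ be the probability that $\W_{r^{(k)}}$ contains a path from some $x\in B(0;L_k)$ to distance $L_k$ from $x$. A union bound gives $t_0\le C\kappa$.

Consider a path as in the definition of $t_{k+1}$. From each of its endpoints it travels a distance $L_k$. Approximate the endpoints by points of $\frac18b_k\Z^2$; there are at most $C(k+1)^8$ choices. The two pieces of the path lie in the disks of radius $L_k+b_k/8$ about these points, and these disks are at distance at least $b_k/2$. Lemma \ref{dec} gives
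\[t_{k+1}\le C_1(k+1)^8\big(t_k^2+C4^kL^6L_k^2e^{-cb_k^2}\big).\]
Put $s_k=512C_1(k+1)^8t_k$. Since $b_k^2\ge c\,3^kL^2$, for large $L_*$ we get $s_{k+1}\le\frac12s_k^2+\frac12\exp(-2^{k+1})$ for all $k$. If $\kappa$ is small, induction gives $s_k\le\exp(-2^k)$. Finally, $\pi(\W_{r'},R)\le t_k$ whenever $L_k\le R-1$.
\end{proof}

\subsection{Proof of Theorems \ref{gin} and \ref{gaf}}
By Proposition \ref{dual}, $\Oc_r$ cannot decay exponentially for $r>r_c$, and $\Va_r$ cannot do so for $r<r_c$.

For (i), choose $\max(r,r_c/2)<r_1<r_2<r_c$. By Proposition \ref{fsc}, the first alternative in Proposition \ref{rsw} would make the vacant set decay exponentially at a radius below $r_c$. So the second alternative holds, and Proposition \ref{fsc} gives (i). For (ii), choose $r_c<r_1<r_2<\min(r,2r_c)$ and exchange the phases.

For (iii), put $L=2R+2$, and choose $r=r_c\pm2L^{-3}$ so that $\W_r\supset\W_{r_c}$. Outside probability $C/L$, no two points of $\Pi\cap B(0;3L)$ have a distance within $4L^{-3}$ of $2r_c$. The same pairs of disks then overlap at radii $r$ and $r_c$.

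We claim that on this event, for large $L$, if $\W_r$ crosses $\{L\le|z|\le2L\}$ then $\W_{r_c}$ crosses $\{\frac54L\le|z|\le\frac74L\}$. For the occupied set, use the same chain of disks. For the vacant set, if the conclusion failed, then $\Oc_{r_c}$ would contain a circuit in the smaller annulus. The polygon through the centres of its disks would lie in $\Oc_r$ and block the larger annulus. This proves the claim.

Covering $\partial B(0;\frac54L)$ by unit disks, we obtain
\[q(\W_r,L)\le CR\,\pi(\W_{r_c},R)+C/R .\]
For large $R$ the left side exceeds $\kappa$. Otherwise Proposition \ref{fsc} would give exponential decay on the wrong side of $r_c$. This proves (iii) for large $R$, and monotonicity in $R$ gives the rest. \qed

\section{Concentration of the threshold: Ginibre ensemble}\label{sgin}
We work with the ensemble of size $n$, with expectation $\E_n$, and let $n\to\infty$ at the end. A test function $G$ is a real symmetric Lipschitz function of $z_1,\dots,z_n$. Put $|\bar\partial G|^2=\sum_i|\partial G/\partial\bar z_i|^2$. Each $z_i$ lies in boundedly many of the disks $D+w$, and $|\nabla\varphi|^2\le C\varphi$. Hence a.e.
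\begin{equation}\label{chain}
|\bar\partial G|^2\le C\sum_w(\partial_wG)^2\1_{\{Y_w<1\}}Y_w\le C|\nabla G|^2 .
\end{equation}
The complex Hermite polynomials $h_{jl}$, $j,l\ge0$, form an orthonormal basis of $L^2(\gamma)$, with $h_{j0}=u_j$. On $h_{jl}$ the operator $\bar\partial^*\bar\partial$ has eigenvalue $l$, and the angular momentum $z\partial-\bar z\bar\partial$ has eigenvalue $j-l$.

The first proposition follows from the inequality of Chafa\"i \cite{Ch} and Suzuki. We include the short argument by holomorphic projection, which is the method of \cite{Ch}.

\begin{proposition}\label{poin}
For every test function, $\Var G\le C\en(G)$.
\end{proposition}
\begin{proof}
Assume that $\E_nG=0$. The projection of $G\Psi$ onto entire functions is antisymmetric, so it equals $H\Psi$ with $H$ entire. The Hermite expansion gives $\E_nG^2-\E_n|H|^2\le\E_n|\bar\partial G|^2$. Also $\E_nH=0$, so rotation invariance gives $H(0)=0$ and $\E_nH^2=0$. Therefore $\E_n(\operatorname{Re}H)^2=\frac12\E_n|H|^2$. Since $\E_n|H|^2=\E_n[G\operatorname{Re}H]$, the Cauchy--Schwarz inequality gives $\E_n|H|^2\le\frac12\E_nG^2$. Now use \eqref{chain}.
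\end{proof}

\begin{proposition}\label{fk}
There are $R_0,c>0$ with the following property. Let $A_i=\{R_i\le|z|\le R_i'\}$, $1\le i\le m$, be annuli with $R_1\ge R_0$ and $R_{i+1}\ge4R_i'$. Let $B_i$ be an event determined by the points in $A_i$, with $\P(B_i)<\frac1{10}$. If a test function $G$ vanishes outside $\bigcap_iB_i$, then $\en(G)\ge cm\,\E G^2$.
\end{proposition}
\begin{proof}
Take $n$ large, normalize $\E_nG^2=1$, and put $\Phi=G\Psi$ and $\mathsf e=\E_n|\bar\partial G|^2$. We show that the fermionic state $\Phi$ has $O(\mathsf e)$ excitations, and that each annulus requires a fixed amount.

\emph{Counting excitations.} Let $\nu_{jl}\in[0,1]$ be the expected occupation number of $h_{jl}$ in the state $\Phi$. Then $\sum\nu_{jl}=n$ and $\sum l\,\nu_{jl}=\mathsf e$. Since $G$ is real and $|\Psi|^2$ is rotation invariant, $\Phi$ has the same mean angular momentum as $\Psi$. That is, $\sum(j-l)\nu_{jl}=n(n-1)/2$. Combining the three identities,
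\[\sum_{j<n}(n-j)(1-\nu_{j0})=\mathsf e+\sum_{j\ge n}(n-j)\nu_{j0}+\sum_{l\ge1}\sum_j(n-j)\nu_{jl}\le(n+1)\mathsf e .\]
Hence
\begin{equation}\label{exc}
\sum_{j\le n/2}(1-\nu_{j0})\le4\mathsf e,\qquad\sum_{l\ge1}\sum_j\nu_{jl}\le\mathsf e .
\end{equation}

\emph{One annulus.} The integer intervals $I_i=[R_i^2/4,4R_i'^2)$ are disjoint, and lie in $[0,n/2]$ for large $n$. Under $|u_j|^2d\gamma$, the variable $|z|^2$ is Gamma distributed with mean $j+1$. By Chernoff's bound, for large $R_0$,
\begin{equation}\label{tail}
\sum_{j\notin I_i}\|\1_{A_i}u_j\|^2\le\tfrac1{100}.
\end{equation}
Let $V_i=\operatorname{span}\{u_j:j\in I_i\}$ and $W_i=L^2(A_i,\gamma)+V_i$. Let $Q_i$ be the projection onto $W_i\ominus V_i$. It preserves each angular momentum sector, and equals $\1_{A_i}$ on the sectors $j\notin I_i$.

On antisymmetric functions, let $\N_i$ be the number of unoccupied modes $u_j$ with $j\in I_i$, plus the number of particles in $W_i\ominus V_i$. Let $P_i$ be the projection onto its kernel. The spectrum of $\N_i$ consists of non-negative integers, so $1-P_i\le\N_i$. The kernel consists of the wedge products of the Slater determinant of $V_i$ with states whose particles all lie in $W_i^\perp$. Functions in $W_i^\perp$ vanish on $A_i$, so all states in the kernel give the same law to the points in $A_i$. Thus $P_i\1_{B_i}P_i=\beta_iP_i$ for some number $\beta_i$.

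By \eqref{tail}, $\|(1-P_i)\Psi\|^2\le\frac1{100}$. For large $n$ it follows that
\[\sqrt{\beta_i}\,\|P_i\Psi\|=\|\1_{B_i}P_i\Psi\|\le10^{-1/2}+10^{-1},\]
so $\beta_i\le\frac12$. Since $\Phi=\1_{B_i}\Phi$, we have $\|P_i\Phi\|^2\le\beta_i$, and therefore $\langle\Phi,\N_i\Phi\rangle\ge\frac12$.

\emph{Summing over annuli.} Let $K$ be the projection onto the entire functions in $L^2(\gamma)$, and put $\vartheta_j=\sum_{i:j\notin I_i}\|\1_{A_i}u_j\|^2$. Then
\[\sum_iQ_i\le3(1-K)+2\sum_j\vartheta_j\,u_j\otimes u_j^* .\]
To check this, fix a sector $j\ge0$. At most one $i$ has $j\in I_i$, and for it $Q_i\le1-K$. The other $Q_i$ add up to the indicator of a set $A$, and $\|\1_Av\|^2\le2\|(1-K)v\|^2+2\vartheta_j|\langle v,u_j\rangle|^2$. On a sector $j<0$ we have $K=0$ and $\sum Q_i\le1$.

Together with \eqref{exc} and \eqref{tail}, this gives
\[\frac m2\le\sum_i\langle\Phi,\N_i\Phi\rangle\le7\mathsf e+\frac m{50}.\]
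Apply \eqref{chain} and let $n\to\infty$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{var}: Ginibre ensemble}]
Fix $\eta$ and $m$, and apply Proposition \ref{infl}(iii) $m$ times with increasing radii. For large $\ell$, each $G_e$ satisfies the hypothesis of Proposition \ref{fk}, with annuli centred at $e$. By Proposition \ref{poin} and \eqref{split},
\[\Var F\le C\,\E\sum_ep_e^2\le C\eta+C\sum_e\E G_e^2\le C\eta+C/m .\qedhere\]
\end{proof}

\section{Concentration of the threshold: Gaussian zeroes}\label{sgaf}
Norms and inner products are now those of $L^2(\P)$. Let $\nabla_j$ be the gradient in the two real standard Gaussians that make up $\xi_j$. For a bounded non-negative sequence $\la=(\la_j)$, put
\[N_\la=\sum_j\la_j\nabla_j^*\nabla_j,\qquad P_t^\la=e^{-tN_\la},\qquad T_\la=(1+N_\la)^{-1},\qquad[H]_\la^2=\langle H,T_\la H\rangle .\]
A number in place of $\la$ denotes a constant sequence. These operators commute with one another, and $\nabla_jN_\la=(N_\la+\la_j)\nabla_j$. The norm $[H]_\la$ decreases with $\la$. It increases with $H$ on non-negative functions, since $T_\la$ preserves positivity.

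By Mehler's formula, $P_t^\la$ replaces $\xi_j$ by $e^{-t\la_j}\xi_j+(1-e^{-2t\la_j})^{1/2}\xi_j'$, with $\xi'$ an independent copy. Define the \emph{$\la$-noise} to be $\sum_j\sqrt{\la_j}\,\xi'_ju_j$. We will use the following remark.
\begin{equation}\label{meh}
\begin{gathered}
\text{If all $\la_j\le1$, $t\le\tfrac12$ and $s\ge t$, then the function produced by $P_s^\la$}\\
\text{contains $\sqrt t$ times a $\la$-noise as an independent summand.}
\end{gathered}
\end{equation}
Let $a(z)$ be $e^{-|z|^2/2}$ times the standard deviation of the $\la$-noise at $z$. Call $\la$ \emph{local} if all $\la_j\le1$ and the correlation of the noise at $z$ and $z'$ has modulus at most $e^{-|z-z'|^2/4}$. We need two examples.
\begin{itemize}
\item The constant sequence $\delta^2\le1$ is local, with $a=\delta$.
\item The function $(z/\rho)^mf(z/\sqrt2)$ has the law of the $\mu$-noise, where $\mu_j=\rho^{-2m}2^{m-j}j!/(j-m)!$ for $j\ge m$ and $\mu_j=0$ otherwise. This sequence is bounded. So $\delta^2\mu$ is local for small $\delta$, with $a(z)=\delta|z/\rho|^me^{-|z|^2/4}$.
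\end{itemize}
For local $\la$ and an edge $w$, put
\[J_w^\la=\int_{D+w}\frac{a(z)}{|f^*(z)|}\,dz .\]
The constants in the next two lemmas do not depend on $\la$ or $w$.

\subsection{A Hardy inequality}
\begin{lemma}\label{hardy}
Let $\la$ be local. Put
\[\alpha_k=\area\{z\in D+w:|f^*(z)|\le2^{-k}a(z)\},\qquad Q=1+\sum_{k\ge0}4^k\alpha_k^{3/2}.\]
For $j\ge0$, let $\Theta_j$ be the spectral projection of $1+N_\la$ on $[4^j,4^{j+1})$. Then:
\begin{itemize}
\item[(i)] $\|\alpha_k^{3/4}\Theta_j\|_{2\to2}\le C\min(1,2^{-5(k-j)/4})$;
\item[(ii)] $[Q^{1/2}H]_\la\le C\|H\|$;
\item[(iii)] $\int_Aa/|f^*|\le C\eta^{1/4}Q^{1/2}$ for every $A\subset D+w$ of area at most $\eta\le\area D$.
\end{itemize}
In particular, $J_w^\la\in L^2$ and
\begin{equation}\label{H}
[J_w^\la H]_\la\le C\|H\| .
\end{equation}
\end{lemma}
\begin{proof}
(i) Let $t=4^{-j}/2$ and $u=4^{-k}/t$. Use \eqref{meh}, and condition on everything except the $\la$-noise. Under $P_t^\la$, from any starting function, a given $z$ belongs to the set defining $\alpha_k$ with probability at most $u$. Two points $z,z'$ of $D+w$ both belong to it with probability at most
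\[u\min(1,Cu/|z-z'|^2)\le Cu^{3/2}/|z-z'| .\]
So $P_t^\la\alpha_k\le Cu$ and $P_t^\la\alpha_k^2\le Cu^{3/2}$, whence $P_t^\la\alpha_k^{3/2}\le Cu^{5/4}$. Write $\Theta_jh=P_t^\la g$, where $\|g\|\le e^2\|h\|$. By Jensen's inequality and symmetry,
\[\E[\alpha_k^{3/2}(P_t^\la g)^2]\le\E[g^2P_t^\la\alpha_k^{3/2}]\le Cu^{5/4}\|h\|^2 .\]
Since $\alpha_k\le\area D$, this proves (i).

(ii) By (i), $2^k\|\alpha_k^{3/4}h\|\le C\sum_j2^{-|k-j|/4}\,2^j\|\Theta_jh\|$. Young's inequality for sequences gives $\E[Qh^2]\le C\langle h,(1+N_\la)h\rangle$. In particular $\E Q<\infty$. The dual of this inequality is (ii).

(iii) The integral is at most $\eta+\sum_{k\ge0}2^{k+1}\min(\eta,Q^{2/3}2^{-4k/3})\le C\eta^{1/4}Q^{1/2}$.
\end{proof}

\begin{lemma}\label{grad}
Let $\la$ be local, $\la'$ any bounded non-negative sequence, $G$ a test function and $\psi\ge0$ a bounded random variable. Then
\[\sum_j\la_j[\psi\nabla_jG]_{\la'}^2\le C\sum_w\big[\psi J_w^\la|\partial_wG|\big]_{\la'}^2 .\]
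\end{lemma}
\begin{proof}
We have $Y_w=\frac1{2\pi}\int\Delta\varphi(z-w)\log|f(z)|\,dz$. Approximate $\log|f|$ by $\frac12\log(|f|^2+\eps)$ and use $J_w^1\in L^2$. This shows that $Y_w$, and hence $G$, lies in the Gaussian Sobolev space. Identifying $\R^2$ with $\C$,
\[\nabla_jG=c\sum_w\partial_wG\,\1_{\{Y_w<1\}}\int\Delta\varphi(z-w)\,\overline{u_j(z)/f(z)}\,dz .\]
The form $\langle\cdot,T_{\la'}\cdot\rangle$ is an expectation over a pair of coupled copies of $f$. Inside this expectation, the sum over $j$ produces the covariance of the $\la$-noise. Put $H_w=\psi J_w^\la|\partial_wG|$. By locality, the left side of the lemma is at most
\[C\sum_{w,w'}e^{-c|w-w'|^2}\langle H_w,T_{\la'}H_{w'}\rangle\le C\sum_w[H_w]^2_{\la'} .\qedhere\]
\end{proof}

The Hermite expansion gives $\Var F=\sum_j[\nabla_jF]_1^2$. Therefore
\begin{equation}\label{varF}
\Var F\le C\sum_e[J_e^1p_e]_1^2 .
\end{equation}
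With \eqref{H}, this is a Poincar\'e inequality. To prove Theorem \ref{var} we must gain a small factor for the functions $G_e$.

We fix an edge $e$ and translate so that its midpoint is $0$. This is harmless: the map $f\mapsto e^{-z\bar v-|v|^2/2}f(z+v)$ acts unitarily on the coefficients, preserves $N_1$, and translates $|f^*|$. An \emph{$R$-corridor} is a dual path that starts with $e^*$, ends with its first edge $w$ having $|w|\ge R$, and has $Y<1$ on all its edges. This makes sense for the zeroes of any non-zero entire function.

\subsection{Small values along a corridor}
\begin{lemma}\label{montel}
Fix $\eta,t,\rho>0$. Let $E_\rho$ be the set of entire functions $g$ that have a $2\rho$-corridor and satisfy $\area\{z\in D:|g^*(z)|\le2\}\ge\eta$. If $f,\tilde f$ are independent GAFs, then
\[\lim_{m\to\infty}\ \sup_{g\text{ entire}}\P\Big(g+\sqrt t\,\big(f+(z/\rho)^m\tilde f(z/\sqrt2)\big)\in E_\rho\Big)=0 .\]
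\end{lemma}
\begin{proof}
There are finitely many possible corridors. Fix one, $\Gamma$, with last midpoint $z_0$, and let $E_\Gamma$ be the corresponding part of $E_\rho$. The open set $\Omega=\bigcup_{w\in\Gamma}(D+w)$ is connected and contains $D$ and $z_0$. Functions in $E_\Gamma$ have a uniformly bounded number of zeroes in each compact subset of $\Omega$.

For $\kappa>0$, consider the entire functions $g$ for which there are constants $c,c'$ with
\[|c|,|c'|\le1/\kappa,\qquad|c-c'|\ge\kappa,\qquad g+c,\ g+c'\in E_\Gamma .\]
We claim that they satisfy $|g(z_0)|\le M_\kappa$ for some finite $M_\kappa$. Take a sequence of such functions and put $v_n=(g_n+c_n)/(c_n-c_n')$. Along a subsequence, the points of $\Omega$ where $v_n\in\{0,1\}$ accumulate only on a locally finite subset $Z$ of $\Omega$. By Montel's theorem, a further subsequence converges locally uniformly on the connected set $\Omega\setminus Z$, either to a holomorphic function or to $\infty$. The area condition excludes $\infty$. The maximum principle on a small circle about $z_0$ then bounds $v_n(z_0)$. This proves the claim.

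Write the random function in the statement as $\hat g+\sqrt t\,\xi_0$, where $\xi_0$ is the constant term of $f$. Since $|z_0|\ge2\rho$, we have $\P(|\hat g(z_0)|\le M_\kappa)\le M_\kappa^2/(t4^m)$. If $|\hat g(z_0)|>M_\kappa$, then the constants $|c|\le1/\kappa$ with $\hat g+c\in E_\Gamma$ form a set of diameter at most $\kappa$. Given such a $\hat g$, the probability of $E_\Gamma$ is therefore at most $\kappa^2/t+\exp(-1/(\kappa^2t))$. Let $m\to\infty$ and then $\kappa\to0$.
\end{proof}

For $0<\eta<\area D$, define the quantile $\sigma=\sup\{s:\area\{z\in D:|f^*(z)|<s\}\le\eta\}$. It is positive, and it is $1$-Lipschitz in $f^*$ for the supremum norm on $D$. Also
\[\area\{z\in D:|f^*|<\sigma\}\le\eta\le\area\{z\in D:|f^*|\le\sigma\}.\]
Fix a smooth $\psi$ with $\1_{[1/2,1]}\le\psi\le\1_{[1/4,2]}$.

\begin{lemma}\label{key}
Given $\eta$ and $\eps>0$, there are $R,\delta_0>0$ with the following property. If a test function $G$ vanishes unless there is an $R$-corridor, then for all $\delta\le\delta_0$,
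\[\big[G\,\psi(\sigma/\delta)\big]_{\delta^2}^2\le\eps\,\E\big[(G^2+|\nabla G|^2)\1_{\{\delta/4\le\sigma\le2\delta\}}\big].\]
\end{lemma}
\begin{proof}
Let $M\ge2$ be an integer and $t=1/M$. Choose successively $\rho_1>8r_2$, $m_1$, $\rho_2>4\rho_1$, $m_2,\dots,m_M$, $\rho_{M+1}>4\rho_M$, so that for $1\le i\le M$:
\begin{itemize}
\item the supremum in Lemma \ref{montel}, for $\rho_i$ and $m_i$, is at most $1/M$;
\item $b_i(z):=|z/\rho_i|^{m_i}e^{-|z|^2/4}$ satisfies $b_i^2\le1/M$ outside $\{\rho_i/2\le|z|\le\rho_{i+1}/4\}$.
\end{itemize}
The disk $D$ meets none of these annuli, and each disk $D+w$ meets at most one. Hence
\begin{equation}\label{pig}
\sup_Db_i^2\le\frac1M,\qquad\sum_{i=1}^M\min\Big(1,\sup_{D+w}b_i^2\Big)\le2 .
\end{equation}
Let $R=2\rho_M$, and let $\mu^i$ be the sequence $\mu$ associated with $\rho_i,m_i$. Choose $\delta_0$ so that $\delta_0^2(1+\mu^i_j)\le1$ for all $i,j$. Put $\psi_\delta=\psi(\sigma/\delta)$ and $H=G\psi_\delta$. For a fixed $i$, write $\la=\delta^2\mu^i$ and $\la'=\delta^2+\la$.

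The function $H$ vanishes outside the event $E=\{f/\delta\in E_{\rho_i}\}$. By \eqref{meh} and Lemma \ref{montel}, $P_s^{\la'}\1_E\le1/M$ for all $s\ge t$. So $T_{\la'}\1_E=\int_0^\infty e^{-s}P_s^{\la'}\1_E\,ds\le2/M$. Since $T_{\la'}$ is symmetric and preserves positivity,
\begin{equation}\label{k1}
[H]_{\la'}^2\le\E[H^2\,T_{\la'}\1_E]\le\frac2M\|H\|^2 .
\end{equation}

Next, $T_{\delta^2}-T_{\la'}=N_\la T_{\delta^2}T_{\la'}\le N_\la T_{\la'}$. The commutation rule for $\nabla_j$ gives
\[[H]_{\delta^2}^2-[H]_{\la'}^2\le\sum_j\la_j[\nabla_jH]_{\la'}^2\le2\sum_j\la_j[\psi_\delta\nabla_jG]_{\la'}^2+2\,\E\Big[G^2\sum_j\la_j|\nabla_j\psi_\delta|^2\Big].\]
Moving the coefficients by $(\sqrt{\la_j}\,c_j)$, with $\sum|c_j|^2\le1$, changes $f^*(z)$ by at most $\delta b_i(z)$. So by \eqref{pig}, the last term is at most $\frac CM\E[G^2\1_{\{\delta/4\le\sigma\le2\delta\}}]$.

To the first term on the right we apply Lemma \ref{grad}, and bound the summands in two ways. Since $\la'\ge\la$, inequality \eqref{H} gives
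\[[\psi_\delta J_w^\la|\partial_wG|]_{\la'}^2\le C\|\psi_\delta\,\partial_wG\|^2 .\]
Since $\la'\ge\delta^2$ and $J_w^\la\le(\sup_{D+w}b_i)J_w^{\delta^2}$, it also gives the same bound multiplied by $\sup_{D+w}b_i^2$. Take the smaller bound, add \eqref{k1}, and average over $i$ using \eqref{pig}. This proves the lemma with $\eps=C/M$, where $C$ does not depend on $M$.
\end{proof}

\subsection{Proof of Theorem \ref{var}: Gaussian zeroes}
\begin{proposition}\label{gain}
For every $\eps>0$ there are $R,\tau>0$ with the following property. If a test function $G\ge0$ vanishes unless there is an $R$-corridor, and $\P(G\ne0)\le\tau$, then
\[[J_e^1G]_1^2\le\eps\big(\E G^2+\en(G)\big).\]
\end{proposition}
\begin{proof}
We use Lemma \ref{hardy} with $\la=1$ and $w=e$. By part (iii), $J_e^1\le C\eta^{1/4}Q^{1/2}+C/\sigma$. For any $k_0\ge1$ we have $1/\sigma\le2^{k_0}+\sum_{k\ge k_0}2^{k+1}\psi(2^k\sigma)$. Put $H_k=G\psi(2^k\sigma)$. By part (ii),
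\begin{equation}\label{three}
[J_e^1G]_1\le C\eta^{1/4}\|G\|+C\Big[\sum_{k\ge k_0}2^kH_k\Big]_1+C2^{k_0}[G]_1 .
\end{equation}
First choose $\eta$ so that the first term is small.

Now apply Lemma \ref{key} with a tolerance $\eps'$, and take $k_0$ with $2^{-k_0}\le\delta_0$. Put $\beta_k^2=\E[(G^2+|\nabla G|^2)\1_{\{1/4\le2^k\sigma\le2\}}]$, so that $\sum_k\beta_k^2\le4(\E G^2+\en(G))$. We have $\alpha_{k-1}\ge\eta$ wherever $H_k\ne0$. So the adjoint of Lemma \ref{hardy}(i) gives
\[2^{k-j}\|\Theta_jH_k\|\le C_\eta2^{-|k-j|/4}\beta_k .\]
On the other hand, Lemma \ref{key} gives
\[\|\Theta_jH_k\|^2\le(1+4^{j+1-k})[H_k]_{4^{-k}}^2\le(1+4^{j+1-k})\,\eps'\beta_k^2 .\]
Since $[H]_1^2\le\sum_j4^{-j}\|\Theta_jH\|^2$, Young's inequality yields
\[\Big[\sum_{k\ge k_0}2^kH_k\Big]_1\le\sum_{d\in\Z}\min\big(C_\eta2^{-|d|/4},\,3\cdot2^{|d|}\sqrt{\eps'}\big)\Big(\sum_k\beta_k^2\Big)^{1/2}.\]
The sum over $d$ tends to $0$ with $\eps'$. Choose $\eps'$ so that the second term in \eqref{three} is small. This fixes $R$ and $k_0$.

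Finally, Nelson's hypercontractive inequality and H\"older's inequality give
\[[G]_1^2=\int_0^\infty e^{-t}\|P_{t/2}^1G\|^2dt\le\int_0^\infty e^{-t}\|G\|_{1+e^{-t}}^2dt\le\|G\|^2\int_0^\infty e^{-t}\tau^{\tanh(t/2)}dt .\]
So the third term in \eqref{three} is small for small $\tau$.
\end{proof}

To finish, fix $\eps>0$ and the parameter $\eta$ of \eqref{split}. By Proposition \ref{infl}(ii) and (iii), for large $\ell$ every $G_e$ satisfies the hypotheses of Proposition \ref{gain} at the edge $e$. By \eqref{varF}, \eqref{H} and \eqref{split},
\[\Var F\le C\sum_e\|G_e'\|^2+C\eps\sum_e\big(\E G_e^2+\en(G_e)\big)\le C\eta+C\eps .\]
This proves Theorem \ref{var} for the GAF zero process, and completes the proofs of Theorems \ref{gin} and \ref{gaf}. \qed

\end{document}
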